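\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wind}{\operatorname{wind}}
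\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}

\begin{document}

\title[Stably open holomorphic maps]{Stably open holomorphic maps and the converse of Hurwitz's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the local openness of a holomorphic map survives all small perturbations. We prove that the converse of Hurwitz's theorem holds on Stein surfaces and fails in every dimension $n\ge 3$: there are maps $\bC^n\to\bC^n$, vanishing exactly on a line, whose zeros can be removed by small smooth perturbations but not by small holomorphic ones. For germs vanishing simply along a smooth curve, we give a formula for the least number of zeros of a perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:(\bC^n,0)\to(\bC^p,0)$ be a holomorphic map germ, with zero locus $Z(F)$. It is \emph{locally open} if the image of each neighbourhood of $0$ is a neighbourhood of $0$. We call $F$ \emph{stably open} if for each small open neighbourhood $U$ of $0$ there is $\e>0$ such that every holomorphic map $G:U\to\bC^p$ with $\sup_U|G-F|<\e$ has a zero. Taking $G=F-w$, with $w$ constant, shows that a stably open germ is locally open.

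The classical example is an isolated zero of a map with $n=p$. By Hurwitz's theorem, a limit of zero-free holomorphic maps cannot have such a zero. More generally, slicing shows that $F$ is stably open whenever $Z(F)$ has the expected dimension $n-p$.

A germ with a larger zero locus may still be locally open. Joi\c ta and Tib\u ar \cite{JT1} proved that this happens exactly when there is no gap curve, settling a conjecture of Huckleberry \cite{Hu}, and they described all local images for $p=2$ in \cite{JT2}. This kind of openness can be fragile. For $h=y+x^2$, the germ $(xh,yh)$ is locally open by \cite{JT1}. Yet $G=(xh+t,\,yh-tx)$ has no zero for $t\ne0$, because $xG_1+G_2=h^2$.

\medskip

For $n=p$, which we assume from now on, this leads to the following question.

\medskip
\noindent
{\sc The stability problem.}
\emph{Can a non-isolated zero survive all small holomorphic perturbations? Or is every map without isolated zeros a limit of zero-free maps?}

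\medskip

The usual obstructions say nothing here. A line of zeros can be removed by a small smooth perturbation (Remark \ref{r:smooth}), and the top local cohomology of $\cO_n$ with support in $Z(F)$ vanishes as soon as $\dim Z(F)>0$, by the Hartshorne--Lichtenbaum theorem \cite{Ha}. Since maps to $\bC^n\setminus\{0\}$ obey the Oka principle, one might expect the converse of Hurwitz's theorem to hold. The answer depends on the dimension. Throughout, zeros are counted with multiplicity, and a non-isolated zero counts as infinitely many.

\begin{theorem}\label{t:main}\
\begin{itemize}
\item[(i)] A holomorphic map from a Stein manifold of dimension $2$ to $\bC^2$ is a locally uniform limit of zero-free holomorphic maps if and only if it has no isolated zero.
\item[(ii)] Let $n,d\ge2$, and let $S$ be the space of homogeneous polynomial maps $\bC^n\to\bC^n$ of degree $d$ which vanish on a given line $L$ through $0$. For every $F$ in a dense open subset of $S$, one has $Z(F)=L$, and every holomorphic map close enough to $F$ on the unit ball has there at least
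\[
\nu(n,d):=d^n-n\binom{n+d-1}{n}+n
\]
zeros.
\end{itemize}
In particular, the converse of Hurwitz's theorem holds on all Stein manifolds of dimension $n$ if and only if $n\le2$.
\end{theorem}

For the last assertion, note that the case $n=1$ is trivial, and that $\nu(3,4)=7$, $\nu(4,3)=25$ and $\nu(n,2)=2^n-n^2>0$ for $n\ge5$. As $d\to\infty$, the ratio of $\nu(n,d)$ to the B\'ezout number $d^n$ tends to $1-1/(n-1)!$. Rescaling gives an open mapping theorem and a lower B\'ezout bound for degenerate leading forms.

\begin{corollary}\label{c:main}
Let $F$ be as in Theorem \ref{t:main}{\rm(ii)}, with $\nu(n,d)>0$. Every germ of the form $F+(\text{terms of order}>d)$ is stably open. Every polynomial map of the form $F+(\text{terms of degree}<d)$ is surjective, and takes each value at least $\nu(n,d)$ times.
\end{corollary}

Both parts of Theorem \ref{t:main} come from one formula. Let $\#(G,U)$ be the number of zeros of $G$ in $U$, and define the \emph{Severi number} of a germ $F$ by
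\[
j(F):=\min_{U\ni0}\ \liminf_{G\to F}\ \#(G,U),
\]
where the holomorphic maps $G$ tend to $F$ uniformly on the open set $U$. Thus $F$ is stably open if and only if $j(F)>0$. Severi proposed a minimum of this kind, over deformations of projective hypersurfaces, as a multiplicity for excess intersections. Lazarsfeld showed that intersection theory needs generic deformations instead, see \cite{La} and \cite[\S11.3]{Fu}. For our problem it is the minimum that matters.

We call $F$ a \emph{line germ} if $Z(F)$ is a smooth curve and $dF$ has rank $n-1$ on $Z(F)\setminus\{0\}$. No condition is imposed at the origin. In \S\ref{s:line} we attach to such a germ two integers: a polar number $\mu(F)$, and the analytic spread $\ell(F)$ of an explicit ideal in finitely many variables.

\begin{theorem}\label{t:formula}
Let $n\ge2$.
\begin{itemize}
\item[(i)] For every line germ $F$ one has $j(F)=\mu(F)-\ell(F)$, and this minimum is attained by a holomorphic one-parameter deformation.
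\item[(ii)] Let $X$ be a Stein manifold of dimension $n$, and let $F:X\to\bC^n$ be a holomorphic map whose germ at each zero is a line germ. Then $F$ is a locally uniform limit of zero-free holomorphic maps if and only if $\mu=\ell$ at each zero.
\end{itemize}
\end{theorem}

The threshold between dimensions $2$ and $3$ is familiar from punctual Hilbert schemes. Every fat point in the plane is a limit of curvilinear ones \cite{Br}, and parameter counts show that this fails in higher dimensions \cite{Ia,Gr}. Such a count suggested Theorem \ref{t:main}(ii). The difficulty is that our perturbations range over an infinite-dimensional space and need not come in analytic families.

Several tools are borrowed. Ideals of Taylor coefficients go back to Bautin; see \cite{FY} for their use in counting zeros and \cite{Ga} for their blow-ups. Winding numbers are used to detect polar parts in \cite{Gl}, and we differentiate along a family at a generic point in the spirit of \cite{EL}. The main new steps are Lemma \ref{l:key} and the passage from families to arbitrary perturbations in \S\ref{ss:formula}.

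\section{The zeros of a perturbed line germ}\label{s:line}

Let $F$ be a line germ, $n\ge2$. We choose coordinates $(x,y)\in\bC\times\bC^{n-1}$ such that $Z(F)=L:=\{y=0\}$. We order the components of $F=(F',F_n)$ so that
\[
D(x):=\det\partial_yF'(x,0)\not\equiv0 .
\]
Let $e_1,\dots,e_n$ be the standard basis of the target, $\fm\subset\cO_n$ the maximal ideal, and $I$ the ideal generated by the components of $F$. The module $(y)/I$ is supported at the origin, hence $(y)\fm^q\subset I$ for some $q$. We fix an integer $N>q+\ord D$. The results below hold for all such choices.

A closed polydisc $\Delta=\{|x|\le r,\ |y_i|\le\rho\}$ is \emph{admissible} if:
\begin{itemize}
\item in a neighbourhood of $\Delta$, the map $F$ is holomorphic and vanishes only on $L$, one has $D(x)\ne0$ for $x\ne0$, and the monomials generating $(y)\fm^q$ are holomorphic combinations of the $F_i$;
\item $F'\ne0$ at the points of $\Delta$ where $|x|=r$ and $y\ne0$.
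\end{itemize}
For each small $r$, this holds for all small enough $\rho$. We fix an admissible $\Delta$. ``Close to $F$'' will mean uniformly close on some fixed neighbourhood of $\Delta$.

\subsection{An argument principle}

Over a neighbourhood of any given compact subset of $\{0<|x|\le r\}$, and for $G$ close enough to $F$, the equation $G'(x,y)=0$ has a unique small solution $y=\gamma_G(x)$. We set
\[
\psi_G(x):=G_n(x,\gamma_G(x)).
\]
Adding $\varphi(x)e_n$ to $G$ adds $\varphi$ to $\psi_G$. In particular $\psi_{F+\e e_n}=\e$, so the zeros of $F+\e e_n$ in $\Delta$ tend to the origin as $\e\to0$. We denote their number by $\mu=\mu(F)$. The proof of the next lemma shows that it does not depend on the small $\e\ne0$.

\begin{lemma}\label{l:count}
If $G$ is close to $F$ and $\psi_G$ has no zero on the circle $|x|=r$, then
\[
\#(G,\Delta)=\mu+\wind\psi_G,
\]
where $\wind$ is the winding number along this circle.
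\end{lemma}

\begin{proof}
The map $G$ has no zero on $\partial\Delta$. So it has finitely many zeros in $\Delta$, and their number is the degree of $G/|G|:\partial\Delta\to S^{2n-1}$. We compute this degree at the value $e_n$, separately on the face $\{|x|=r\}$ and on the lateral face $\{\max|y_i|=\rho\}$. This is legitimate since $G'\ne0$ where the faces meet.

On the lateral face $F$ does not vanish, so by homotopy its contribution does not depend on $G$. On the first face, the preimage of $e_n$ consists of the points $(x,\gamma_G(x))$ with $\psi_G(x)>0$. As $\partial_yG'$ is invertible and complex linear there, it preserves orientation, and the contribution is $\wind\psi_G$. The choice $G=F+\e e_n$ shows that the lateral face contributes $\mu$.
\end{proof}

\subsection{The Bautin ideal}

Let $\cP$ be the vector space of polynomial maps $\bC^n\to\bC^n$ of degree $<N$. For $b$ in a small ball $P\subset\cP$ centred at $0$, we split the Laurent series of $\psi_b:=\psi_{F+b}$ into its holomorphic and polar parts:
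\[
\psi_b=\psi_b^++\psi_b^-,\qquad \psi_b^-=\sum_{i\ge1}a_i(b)\,x^{-i}.
\]
The $a_i$ are holomorphic on $P$ and vanish at $0$. For each $\tau>0$, the function $\psi_b^-(x)$ is holomorphic in $(x,b)$ for $|x|>\tau$ and $b$ near $0$. We also put
\[
F^b:=F+b-\psi_b^+e_n,\qquad\text{so that}\quad \psi_{F^b}=\psi_b^- .
\]
This map is holomorphic near $\Delta$, it depends holomorphically on $b$, and $F^0=F$.

\begin{definition}
The \emph{Bautin ideal} of $F$ is the ideal sheaf $\cB\subset\cO_P$ generated by the $a_i$. We denote by $\ell=\ell(F)$ its \emph{analytic spread} at $0$. That is, $\ell-1$ is the dimension of the fibre over $0$ of the blow-up of $\cB$, and $\ell=0$ if $\cB=0$.
\end{definition}

By the Noether property of coherent sheaves, after shrinking $P$ we may assume that $\cB$ is generated by $a_1,\dots,a_J$.

The finite-dimensional space $\cP$ accounts for all perturbations, up to a summand $\varphi(x)e_n$. To make this precise, let $\cA$ be the Banach algebra of series $\sum c_{i\beta}x^iy^\beta$ with $\sum|c_{i\beta}|r^i\rho^{|\beta|}<\infty$, and let $\cA_x\subset\cA$ consist of the series in $x$ alone. For $G$ holomorphic near $\Delta$, set
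\[
T_G:=\{AG+\partial_yG\cdot\eta+\varphi e_n \mid A\in\cA^{n\times n},\ \eta\in\cA_x^{n-1},\ \varphi\in\cA_x\}.
\]

\begin{lemma}\label{l:normal}\
\begin{itemize}
\item[(a)] $\cA^n=\cP+T_G$ for all $G$ close to $F$.
\item[(b)] For $G$ close to $F$ there are $A,\eta,\varphi$ as above and $b\in\cP$, all tending to $0$ as $G\to F$, such that
\[
(1+A)\,G(x,y+\eta(x))=F+b+\varphi e_n\quad\text{on }\Delta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $V=(V',V_n)\in\cA^n$ have order $\ge N$, and put
\begin{equation}\label{eq:eta}
\eta=\partial_yF'(x,0)^{-1}V'(x,0),\qquad \varphi=V_n(x,0)-\partial_yF_n(x,0)\,\eta .
\end{equation}
These have entries in $\cA_x$, of order $>q$. The map $V-\partial_yF\cdot\eta-\varphi e_n$ has order $>q$ and vanishes on $L$. Its components are therefore $\cA$-linear combinations of the monomials generating $(y)\fm^q$, hence of the $F_i$. This proves (a) for $G=F$. The general case follows since surjectivity is an open condition on bounded operators between Banach spaces.

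(b) Let $G$ vary in the Banach space of bounded holomorphic maps on a neighbourhood of $\Delta$. By Taylor's formula in $y$ and Cauchy's estimates, the map
\[
(G,A,\eta,\varphi,b)\longmapsto\bigl(G,\ (1+A)\,G(x,y+\eta)-F-b-\varphi e_n\bigr)
\]
is holomorphic near $(F,0,0,0,0)$, the second entry taking values in $\cA^n$. Its differential at this point is onto by (a). A $C^1$ map between Banach spaces is open at each point where its differential is onto \cite{Gv}. So $(G,0)$ has a preimage close to $(F,0,0,0,0)$.
\end{proof}

We shrink $P$ so that (a) holds for $G=F^b$, for all $b\in P$.

\subsection{The limits of polar parts}

We shall use two classical facts.

\begin{note}\label{n:hankel}
See \cite{Pe} for both. The \emph{rank} $\rk\alpha$ of a series $\alpha=\sum_{i\ge1}\alpha_ix^{-i}$ is the dimension of the span of the polar parts $(x^i\alpha)^-$, $i\ge0$. It is the rank of the Hankel matrix of the $\alpha_i$, so $\rk\alpha\le m$ is a closed condition on the coefficients. Kronecker's theorem says: \emph{$\rk\alpha=m<\infty$ if and only if $\alpha$ is a rational function with exactly $m$ poles, counted with multiplicity.}

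A continuous function $\psi$ on a circle $|x|=\tau$ defines on the Hardy space $H^2$ the Hankel operator $H_\psi:f\mapsto(\psi f)^-$, which depends only on $\psi^-$, and the Toeplitz operator $f\mapsto(\psi f)^+$. \emph{If $\psi$ has no zero, the Toeplitz operator is Fredholm of index $-\wind\psi$.}
\end{note}

Assume that $\cB\ne0$. Let $\pi:\widehat P\to P$ be its blow-up, where $\widehat P\subset P\times\bP^{J-1}$. By Hironaka's theorem there is a proper modification $\sigma:\widetilde P\to P$, with $\widetilde P$ smooth, such that the pull-back of $\cB$ is locally generated by a monomial $u$. It factors through a surjection $\widetilde P\to\widehat P$. Locally on $\widetilde P$ we may write
\[
\psi^-_{\sigma(\cdot)}=u\,\alpha .
\]
Here $\alpha$ is holomorphic wherever the left-hand side is, and its coefficients have no common zero. The line $\bC\alpha$ depends only on the image point in $\widehat P$.

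\begin{proposition}\label{p:spread}\
\begin{itemize}
\item[(a)] $\rk\alpha\le\ell$ at all points of $\{u=0\}$ in a neighbourhood of $\sigma^{-1}(0)$.
\item[(b)] At some point of $\sigma^{-1}(0)$, the series $\alpha$ is a non-zero multiple of $x^{-\ell}$.
\end{itemize}
\end{proposition}

The proof rests on the following lemma, which says that each pole of a limit costs at least one parameter.

\begin{lemma}\label{l:key}
Let $b(t,s)\in P$ be holomorphic for $(t,s)$ near the origin of $\bC\times\bC^p$, $p\geq 0$. Suppose that $\psi^-_{b(t,s)}=t^k\alpha(t,s)$, with $k\ge1$ and $\alpha$ holomorphic. Put $G=F^{b(t,s)}$. Let $M\subset\cA^n$ be the sum of $\cA_xe_n$ and of the $\cA$-module generated by the values at $(t,s)=0$ of all the maps
\begin{equation}\label{eq:gens}
G_ie_{i'},\qquad \partial_xG,\qquad \partial_{y_i}G,\qquad \partial_{s_i}G .
\end{equation}
Then $\rk\alpha(0,0)\le\dim_\bC\cA^n/M$.
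\end{lemma}

\begin{proof}
We may assume that $\cA^n/M$ has finite dimension. The derivative of $G\mapsto\psi_G$ in the direction $V\in\cA^n$ is the function on the circle $|x|=r$ given by
\[
\Lambda(V)=\bigl(V_n-\partial_yG_n\,(\partial_yG')^{-1}V'\bigr)(x,\gamma_G(x)).
\]
It depends holomorphically on $(t,s)$, and $\Lambda(fV)=f(x,\gamma_G(x))\,\Lambda(V)$ for $f\in\cA$. The chain rule gives
\[
\Lambda(\partial_{y_i}G)=0,\quad \Lambda(\partial_xG)=\partial_x\psi_G,\quad \Lambda(\partial_{s_i}G)=\partial_{s_i}\psi_G,\quad \Lambda(\partial_tG)=\partial_t\psi_G .
\]
Moreover $G_i(x,\gamma_G(x))$ equals $0$ or $\psi_G$. Since $\psi_G=t^k\alpha$, the operator $\Lambda$ sends every $\cA$-multiple of a map in \eqref{eq:gens} to a multiple of $t^k$. Also $\Lambda(\varphi e_n)=\varphi$ has no polar part when $\varphi\in\cA_x$.

Now set $s=0$ and $R=\bC[t]/(t^k)$. The Taylor expansion in $t$ of $V\mapsto\Lambda(V)^-$ defines an $R$-linear map
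\[
\lambda:\cA^n\otimes R\longrightarrow L^2(|x|=r)\otimes R .
\]
Let $W$ be its image. We have just seen that each element of $M$ is the value at $t=0$ of an element of $\ker\lambda$. Hence $W/tW$ is a quotient of $\cA^n/M$. As $t$ is nilpotent, $W$ has finite dimension, and therefore
\[
\dim\ker(t:W\to W)=\dim W/tW\le\dim\cA^n/M .
\]
This kernel contains the elements $\lambda(x^i\partial_tG)=k\,t^{k-1}\,(x^i\alpha(0,0))^-$, $i\ge0$, which span a space of dimension $\rk\alpha(0,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:spread}]
Let $E$ run over the finitely many irreducible components of the exceptional divisor $\pi^{-1}(Z(\cB))$ which meet $\pi^{-1}(0)$. Let $m$ be the maximum of $\codim\pi(E)$. The fibres of $E\to\pi(E)$ have dimension at least $\codim\pi(E)-1$, so $m\le\ell$.

Given $E$, choose a component $\widetilde E$ of $\{u=0\}$ which maps onto $E$. At a general point of $\widetilde E$ there are coordinates $(t,s)$ in which $u=t^k$, and $\partial_s\sigma$ has rank $\dim\pi(E)$. Apply Lemma \ref{l:key} to $b=\sigma$. The space $M$ contains $T_G$ for $G=F^{\sigma(0,0)}$. It also contains the vectors $\partial_{s_i}\sigma\in\cP$, which are congruent to $\partial_{s_i}G$ modulo $\cA_xe_n$. By Lemma \ref{l:normal}(a),
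\[
\rk\alpha\le\dim\cA^n/M\le\codim\pi(E)\le m .
\]
This closed condition then holds over all of $E$. Thus $\rk\alpha\le m$ on $\{u=0\}$ near $\sigma^{-1}(0)$.

At a point of $\sigma^{-1}(0)$ the function $\alpha$ is holomorphic for all $x\ne0$. By Kronecker's theorem it has the form $\alpha_1x^{-1}+\dots+\alpha_mx^{-m}$. So $[\alpha_1:\dots:\alpha_m]$ is an injective holomorphic map from the compact space $\pi^{-1}(0)$, of dimension $\ell-1\ge m-1$, to $\bP^{m-1}$. It follows that $\ell=m$ and that this map is onto, which proves (a) and (b).
\end{proof}

\subsection{Proof of Theorem \ref{t:formula}(i)}\label{ss:formula}

There is a holomorphic family $G_t$, with $G_0=F$, such that
\begin{equation}\label{eq:arc}
\psi_{G_t}=t^k\bigl(x^{-\ell}+O(t)\bigr)\quad\text{for some }k\ge1 .
\end{equation}
If $\cB=0$, take $G_t=F+te_n$. Otherwise take $G_t=F^{b(t)}$, where $b(t)$ is the image of a suitably parametrised arc in $\widetilde P$ which is centred at the point given by Proposition \ref{p:spread}(b) and is not contained in $\{u=0\}$. By Lemma \ref{l:count}, $G_t$ has $\mu-\ell$ zeros in $\Delta$ for small $t\ne0$. Hence $j(F)\le\mu-\ell$.

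Suppose now that a sequence $G_m$ tends to $F$ uniformly on a neighbourhood $U$ of $0$, and that $\#(G_m,U)<\mu-\ell$. We may take $\Delta\subset U$, since $\mu$ and $\ell$ do not depend on $\Delta$. By Lemma \ref{l:normal}(b) we may assume that $G_m=F+b_m+\varphi_me_n$, with $b_m\to0$ and $\varphi_m\to0$, and that $G_m$ has fewer than $\mu-\ell$ zeros in the interior of $\Delta$. Put $\psi_m:=\psi_{G_m}=\psi_{b_m}+\varphi_m$. We reach a contradiction in three steps.

\smallskip
\noindent
\textbf{Step 1:} \emph{there is $\theta>0$ such that, on each circle $|x|=\tau<r$,}
\begin{equation}\label{eq:loj}
\Bigl\|{\textstyle\bigwedge}^{\ell+1}H_{\psi_b}\Bigr\|\le C_\tau\,\max_{i\le J}|a_i(b)|^{(\ell+1)(1+\theta)}
\end{equation}
\emph{for all $b$ in a neighbourhood of $0$ which depends on $\tau$.}

This is trivial if $\cB=0$. Otherwise, let $\kappa$ be the largest multiplicity of a component of $\{u=0\}$ which meets the compact set $\sigma^{-1}(0)$. Near a point of this set we have $u=w_1^{k_1}\cdots w_p^{k_p}$ with $1\le k_i\le\kappa$. The holomorphic operator-valued function $\bigwedge^{\ell+1}H_\alpha$ vanishes on $\{u=0\}$ by Proposition \ref{p:spread}(a). So it is divisible by $w_1\cdots w_p$, and its norm is $O(|u|^{1/\kappa})$. Since $H_{\psi_b}=uH_\alpha$ and $|u|=O(\max_{i\le J}|a_i|)$, and since $\sigma$ is proper and onto, we get \eqref{eq:loj} with $\theta=1/(\kappa(\ell+1))$. This exponent does not depend on $\tau$.

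\smallskip
\noindent
\textbf{Step 2:} \emph{along a subsequence, and for some fixed $\tau<r$,}
\begin{equation}\label{eq:harnack}
\min_{|x|=\tau}|\psi_m|\ge\delta_m^{\,1+\theta/2},\qquad\text{where}\quad 0<\delta_m:=\max_{|x|=\tau}|\psi_m|\longrightarrow0 .
\end{equation}

The zeros of $G_m$ are bounded in number, so we may assume that they converge. Hence there is a punctured disc $\Omega=\{0<|x|<r_1\}$ such that, on each compact subset of $\Omega$, the functions $\psi_m$ are defined and zero-free for large $m$, and tend to $0$. Thus $h_m:=-\log|\psi_m|$ is positive and harmonic there. Fix $x_0\in\Omega$. By Harnack's inequality, a subsequence of $h_m/h_m(x_0)$ converges locally uniformly to a positive harmonic function $h$ on $\Omega$.

By B\^ocher's theorem, $h=-c\log|x|+h_0$, where $c\ge0$ and $h_0$ is harmonic on the whole disc. If $c=0$ then $h_0(0)>0$, by the minimum principle. In either case, the ratio of the maximum of $h$ on $|x|=\tau$ to its minimum tends to $1$ as $\tau\to0$. We fix $\tau$ such that this ratio is less than $1+\theta/2$. Then \eqref{eq:harnack} holds for large $m$.

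\smallskip
\noindent
\textbf{Step 3:} \emph{the contradiction.}

Lemma \ref{l:count}, applied to a smaller admissible polydisc of radius $\tau$ in the $x$-direction, gives $\wind\psi_m\le-\ell-1$ on $|x|=\tau$. By Note \ref{n:hankel}, the kernel of the Toeplitz operator of $\psi_m$ has dimension at least $\ell+1$. For $f$ in this kernel we have $H_{\psi_m}f=\psi_mf$, hence $\|H_{\psi_m}f\|\ge\delta_m^{1+\theta/2}\|f\|$. Therefore
\[
\Bigl\|{\textstyle\bigwedge}^{\ell+1}H_{\psi_m}\Bigr\|\ge\delta_m^{(\ell+1)(1+\theta/2)} .
\]
On the other hand $\psi_m^-=\psi_{b_m}^-$, so that $H_{\psi_m}=H_{\psi_{b_m}}$ and $|a_i(b_m)|\le\tau^i\delta_m$. By \eqref{eq:loj}, the same norm is $O(\delta_m^{(\ell+1)(1+\theta)})$. This is impossible as $\delta_m\to0$.
\fin

\begin{example}\label{ex:plane}
Let $F=(xy,y^m)$, $m\ge1$. The zeros of $F+\e e_2$ are given by $x=0$, $y^m=-\e$, so $\mu=m$. The deformation $(xy-t,y^m)$ has $\psi=t^mx^{-m}$, and it has no zero for $t\ne0$. Thus $j(F)=0$ and $\ell=m$.
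\end{example}

\section{When is a map a limit of zero-free maps?}

\subsection{Proof of Theorem \ref{t:main}(ii)}

Take $L=\{y=0\}$, and let $S^\circ\subset S$ be the set of those $F$ with $Z(F)=L$ and $\det\partial_yF'(1,0)\ne0$. They define line germs. The set $S^\circ$ is dense, since the forms of degree $d$ vanishing at $[L]\in\bP^{n-1}$ have no other base point, so that $n$ general ones have no other common zero. For $F\in S$, the inclusion $(y)\fm^q\subset I$ expresses the surjectivity of a linear map between finite-dimensional spaces. So $S^\circ$ is open, and the integer $N$ of \S\ref{s:line} may be taken locally constant on $S^\circ$, with $N>d$.

Let $F\in S^\circ$. The map $G=F+\e x^de_n$ has $\psi_G=\e x^d$, hence $\mu+d$ zeros by Lemma \ref{l:count}. Being homogeneous, it vanishes only at the origin, with multiplicity $d^n$. Thus $\mu(F)=d^n-d$. By Theorem \ref{t:formula}(i), it is enough to prove that
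\[
\Sigma:=\{F\in S^\circ\mid\ell(F)>c\},\qquad c:=n\binom{n+d-1}{n}-n-d,
\]
is closed and nowhere dense in $S^\circ$.

Fix $F_0\in S^\circ$, with its Bautin ideal $\cB$; we may assume $\cB\neq0$. The functions $\psi_b$ vanish for $b\in S\cap P$. For such $b$ near $0$, the Bautin ideal of $F_0+b$ is the translate of $\cB$, so $\ell(F_0+b)=1+\dim\pi^{-1}(b)$. By semicontinuity of the fibre dimension, $\Sigma$ is closed.

Suppose that $F_0$ is an interior point of $\Sigma$. By Proposition \ref{p:spread}(b), the open subset $\{\rk\alpha>c\}$ of the analytic set $\sigma^{-1}(S)$ projects onto a neighbourhood of $0$ in $S$. Partition it into countably many complex manifolds, each lying in one stratum of the normal crossing divisor $\{u=0\}$. By Sard's theorem, the map from one of them to $S$ is somewhere a submersion. We obtain a holomorphic section $s\mapsto\xi(s)$ of $\sigma$ near some $s_0\in S$, and coordinates $w$ at $\xi(s_0)$, such that
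\[
\rk\alpha(\xi(s_0))>c,\qquad u=w_1^{k_1}\cdots w_p^{k_p},\qquad w_1(\xi(s))=\dots=w_p(\xi(s))=0 .
\]
Here $p\ge1$, because $\cB$ vanishes on $S$. Let $b(t,s)$ be the image under $\sigma$ of the point obtained from $\xi(s)$ by setting $w_1=\dots=w_p=t$. Lemma \ref{l:key} applies to this family at $(0,s_0)$, with $k=\sum k_i$. Let us estimate the codimension of $M$, writing $F=F_0+s_0$.

For $t=0$ we have $G=F_0+s$, so the maps $\partial_{s_i}G$ span $S$. Hence $M$ contains all elements of $\cA^n$ of order $\ge d$ which vanish on $L$. Next, $\partial_yF'(x,0)$ is $x^{d-1}$ times an invertible constant matrix. So for any $V\in\cA^n$ of order $\ge d$, the formulas \eqref{eq:eta} give $\eta$ and $\varphi$ with entries in $\cA_x$ such that $V-\partial_yF\cdot\eta-\varphi e_n$ has order $\ge d$ and vanishes on $L$. Thus $M$ contains all elements of order $\ge d$. These form a subspace of codimension $n\binom{n+d-1}{n}$.

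In addition, $M$ contains the following $d+n$ maps of degree $<d$:
\[
e_n,\ xe_n,\ \dots,\ x^{d-1}e_n,\qquad \partial_{y_1}F,\ \dots,\ \partial_{y_{n-1}}F,\qquad \partial_xF .
\]
They are linearly independent. Indeed, all but the last have independent restrictions to $L$, while $\partial_xF$ vanishes on $L$ and is non-zero since $d\ge2$. We conclude that $\dim\cA^n/M\le c$, and Lemma \ref{l:key} contradicts $\rk\alpha(\xi(s_0))>c$.
\fin

\begin{proof}[Proof of Corollary \ref{c:main}]
Choose $\e>0$ such that every holomorphic map within $\e$ of $F$ on the unit ball has there at least $\nu(n,d)$ zeros. If $\Phi$ is the given germ, then $\tau^{-d}\Phi(\tau z)$ is within $\e/2$ of $F$ for all small $\tau>0$. So every holomorphic map within $\tau^d\e/2$ of $\Phi$ on the ball of radius $\tau$ has a zero. If $\Phi$ is the given polynomial map and $w\in\bC^n$, then $\tau^{-d}(\Phi(\tau z)-w)$ is within $\e$ of $F$ for large $\tau$.
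\end{proof}

\begin{remark}\label{r:smooth}
These zeros have no topological cause. Given $F\in S^\circ$ and $\e>0$, take $\Delta=\{|x|\le2,\ |y_i|\le\rho\}$ so thin that $|F|<\e$ on it. The lateral face of $\Delta$ is homotopy equivalent to $S^{2n-3}$, and $F$ maps it into $\{0<|w|<\e\}\simeq S^{2n-1}$. This restriction therefore extends to a continuous map $\Delta\to\{0<|w|<\e\}$. Keeping $F$ outside $\Delta$ and smoothing, we get a zero-free smooth map within $3\e$ of $F$ on the closed unit ball.
\end{remark}

\subsection{Proof of Theorem \ref{t:formula}(ii)}

We first recall the form of the Oka principle that we need.

\begin{note}\label{n:oka}
By the Oka--Grauert theorem \cite[Ch.~5]{Fo}, \emph{a continuous map from a Stein manifold $X$ to a complex homogeneous manifold, holomorphic near a compact $\cO(X)$-convex set $K$, can be approximated uniformly on $K$ by holomorphic maps defined on $X$.} Let $K$ be a regular sublevel set of a strictly plurisubharmonic Morse exhaustion. Then $X$ is obtained from $K$ by attaching cells of dimension $\le n$, while $\bC^n\setminus\{0\}$ is homogeneous and $(2n-2)$-connected. So there is no obstruction to continuous extension. To prove that $F:X\to\bC^n$ is a limit of zero-free holomorphic maps, it is thus enough to approximate it on each such $K$ by maps which are holomorphic and zero-free near $K$.
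\end{note}

The condition $\mu=\ell$ is necessary by Theorem \ref{t:formula}(i). Suppose that it holds. The zero locus $\Gamma$ is a smooth curve without compact components. By Note \ref{n:oka} we may fix $K$ and replace $X$ by a relatively compact Stein neighbourhood of it. Then $dF$ has rank $n-1$ on $\Gamma$ outside a finite set $Y$. Let $Q$ be the cokernel of $dF|_\Gamma$ modulo torsion. This is a line bundle on $\Gamma$, and a quotient of $\cO_\Gamma^n$. At each point of $\Gamma$ we order the components of $F$ so that $e_n$ generates $Q$. This is an allowed choice in \S\ref{s:line}.

For $p\in Y$, formula \eqref{eq:arc} gives a local deformation $G^p_t$ of $F$ with
\[
\psi_{G^p_t}=t^k\bigl(x^{-\mu_p}+O(t)\bigr),
\]
where $\mu_p$ is the polar number at $p$. After substituting powers of $t$ for $t$, we may assume that $k$ is the same for all $p$. We glue these deformations into a global one, of the form
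\[
G_t=F+tv_1+\dots+t^kv_k,\qquad v_i\in\cO(X)^n .
\]

Say that $G_t$ \emph{vanishes to order $i$} if each point of $\Gamma\setminus Y$ lies on a parametrised disc $\gamma_0$ in $\Gamma$ which has a holomorphic deformation $\gamma_t$ in $X$ with $G_t\circ\gamma_t=O(t^i)$. Written as a graph in local coordinates, such a $\gamma_t$ must agree with $\gamma_{G_t}$ modulo $t^i$. The condition therefore means that $\psi_{G_t}=O(t^i)$. It also follows that the class in $Q$ of $(t^{-i}G_t\circ\gamma_t)|_{t=0}$ does not depend on $\gamma_t$, and equals $e_n$ times the coefficient of $t^i$ in $\psi_{G_t}$. We obtain a section $o_i$ of $Q$ over $\Gamma\setminus Y$. It is zero exactly when $G_t$ vanishes to order $i+1$. Adding $v$ to $v_i$ adds the class of $v$ to $o_i$.

Near $p\in Y$, the implicit function theorem expresses the coefficient of $t^i$ in $\psi_{G_t}$ as a polynomial in finitely many $y$-derivatives of $F,v_1,\dots,v_i$ along $\Gamma$, divided by a power of $D(x)$. Hence there is an integer $l\ge1$ with the following property. If the coefficients of $t,\dots,t^k$ in $G_t$ and in $G^p_t$ agree modulo $\fm_p^m$, with $m>l$, then those in $\psi_{G_t}$ and in $\psi_{G^p_t}$ differ by elements of $x^{m-l}\bC\{x\}$.

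Fix $m>kl$, and choose $v_1,\dots,v_k$ which agree in this sense with $G^p_t$ modulo $\fm_p^m$, for all $p\in Y$. The family $G_t$ vanishes to order $1$. For $i=1,\dots,k-1$ in turn, $o_i$ extends to a holomorphic section of $Q$ on $\Gamma$ with zeros of order $\ge m-il$ on $Y$. By Cartan's Theorem B, it is the class of some $v\in\cO(X)^n$ which also has order $\ge m-il$ on $Y$. We replace $v_i$ by $v_i-v$. Then $G_t$ vanishes to order $i+1$ and agrees with $G^p_t$ modulo $\fm_p^{m-il}$.

At the end, $o_k$ is a meromorphic section of $Q$, of order exactly $-\mu_p$ at each $p\in Y$. On the open Riemann surface $\Gamma$, the bundle $Q$ has a meromorphic section with divisor $-\sum\mu_p\,p$. Multiplying it by $e^f$, where $f\in\cO(\Gamma)$ has suitable jets on $Y$, we obtain a section $\omega$ without zeros such that $\omega-o_k$ is holomorphic. We add to $v_k$ a lift of $\omega-o_k$. Now $\psi_{G_t}=t^k(\omega+O(t))$ in each local trivialisation.

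Let $t\ne0$ be small. The map $G_t$ has no zero near a given point of $\Gamma\setminus Y$, because $\omega\ne0$ there. Near $p\in Y$ it has $\mu_p-\mu_p=0$ zeros, by Lemma \ref{l:count}. Near a point outside $\Gamma$ it has none, since $F\ne0$. By compactness, $G_t$ is zero-free near $K$.
\fin

\subsection{Proof of Theorem \ref{t:main}(i)}

The condition is necessary by Hurwitz's theorem. For the converse, we deform the map until its germs are those of Example \ref{ex:plane}. The next lemma does this; it is a relative of Brian\c con's theorem \cite{Br}.

\begin{lemma}\label{l:simple}
Let $\Gamma$ be a smooth closed curve in a Stein manifold $X$ of dimension $2$, and let $X'\Subset X$ be open. Let $s$ be a holomorphic section of a vector bundle $E$ of rank $2$, with finitely many zeros, all on $\Gamma$. Then $s$ is a locally uniform limit of holomorphic sections whose zeros in $X'$ lie on $\Gamma$ and are simple zeros of their restrictions to $\Gamma$.
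\end{lemma}

\begin{proof}
Call a section with the last property \emph{simple}. We use induction on the number of zeros of $s$, counted with multiplicity. If there are none, $s$ is simple.

Otherwise, $s|_\Gamma$ lies in a unique line subbundle of $E|_\Gamma$. The local sections of $E$ whose restrictions to $\Gamma$ lie in this subbundle form a vector bundle $E_1$. The inclusion $\iota:E_1\to E$ is an isomorphism outside $\Gamma$. Near $\Gamma=\{y=0\}$ it reads $(f,g)\mapsto(f,yg)$ in suitable frames. We have $s=\iota s_1$. At a zero of $s=(f,yg)$, the multiplicity is the sum of those of $(f,y)$ and $(f,g)$, so $s_1$ has fewer zeros than $s$. By induction, $s_1$ is approximated by a simple section $s_2$ of $E_1$.

Let $B_i$ be finitely many global sections which generate $\operatorname{End}E_1$. For small $\lambda$, the endomorphism $A=1+\sum\lambda_iB_i$ is invertible on $X'$, so the zeros of $\iota As_2$ in $X'$ lie on $\Gamma$. Over $\Gamma\cap X'$, the kernel of $\iota$ and the line subbundle containing $As_2$ are two sections of the $\bP^1$-bundle $\bP(E_1)$. By Sard's theorem, for almost all small $\lambda$ they are transverse, and they do not meet over the zeros of $s_2$. Then $\iota As_2$ is simple, and it approximates $s$.
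\end{proof}

Let $F:X\to\bC^2$ have no isolated zero. We may assume that $X$ is connected and $F\not\equiv0$. By Note \ref{n:oka} we may fix $K$, and shrink $X$ to relatively compact Stein neighbourhoods of $K$. Factoring out the common divisor of the two components, we write $F=hs$. Here $h$ is a section of a line bundle $\mathcal L$, and $s$ is a section of $\mathcal L^{-1}\otimes\bC^2$ with finitely many zeros. These lie on $Z(h)$, since $F$ has no isolated zero.

Choose finitely many sections which generate the sheaf of sections of $\mathcal L$ vanishing at the zeros of $s$, and add to $h$ a small general combination of them. By Sard's theorem, we may thus assume that the divisor of $h$ is a smooth reduced curve $\Gamma$, still containing the zeros of $s$. By Lemma \ref{l:simple} we may also assume, after shrinking $X$, that $s$ is simple.

Now all the germs of $F$ along $Z(F)=\Gamma$ are line germs. At a zero of $s=(f,g)$, one component, say $f$, vanishes simply on $\Gamma$. So $x=f$ and $y=h$ are local coordinates, in which $g$ is congruent modulo $x$ to a unit times a power of $y$. Hence $F$ is the product of an invertible holomorphic matrix and $(xy,y^m)$. At the other points of $\Gamma$, it is the product of such a matrix and $(y,0)$. The perturbations $(xy-t,y^m)$ and $(y,t)$ have no zero for $t\ne0$. Thus $j=0$ at every point of $\Gamma$, and Theorem \ref{t:formula} completes the proof.
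\fin

\begin{remark}
Adding dummy variables to the maps of Theorem \ref{t:main}(ii) gives, for all $n\ge p\ge3$, stably open germs $(\bC^n,0)\to(\bC^p,0)$ whose zero locus is smooth of dimension $n-p+1$. Two questions are not settled here. We do not know whether $j(F)=\max\{\nu(n,d),0\}$ for a general $F\in S$. For $n\ge3$, we have no formula for the Severi number of a non-isolated zero which is not a line germ.
\end{remark}

\end{document}
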